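\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\BP}{\textsc{BoxPartition}}
\newcommand{\st}{\mathord{*}}

\begin{document}
\title{On Partitioning Orthogonal Polyhedra Into Few Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the problem of cutting an orthogonal polyhedron into as few axis-parallel boxes as possible. The planar problem can be solved in polynomial time. The 3-dimensional problem has been known to be NP-hard since 1991, but good approximation algorithms have been available only for special shapes, such as histograms. For general polyhedra the best guarantee we know of, which comes from binary space partitions, is a factor of $O(\sqrt{\OPT})$.

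In three dimensions, we give a randomized $O(\log^{3/2}n)$-approximation algorithm for arbitrary orthogonal polyhedra. Here $n\le 2\,\OPT$ is the side of the grid determined by the faces. In every fixed dimension $d\ge4$, we prove it NP-hard to approximate the problem within $n^{1/2-\varepsilon}$ on a grid of side $n$. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, a polylogarithmic ratio can be achieved exactly when $d\le3$. The algorithm builds on a method of Karloff, Korn, Makarychev, and Rabani for writing a matrix as a short sum of weighted rectangles.
\end{abstract}

\section{Introduction}
This paper is about describing a solid by a short list of disjoint boxes. Suppose that a map is divided into square cells, and that for every day one records which cells are under water. The result is a 3-dimensional array of zeros and ones. One way to store it is by statements of the form ``this rectangle was flooded from this day to that day.'' If the statements are disjoint, then totals can be computed by adding over them. Naturally one wants few statements. The same task arises when a voxel model or a rectilinear machine part is to be broken into bricks.

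Here is the problem, which we call \BP{} (formal definitions are in Section~\ref{defs}). We are given a set $P$ of cells of a $d$-dimensional grid of side $n$. A \emph{box} is a product of $d$ intervals. We must partition $P$ into boxes, and we wish to minimize their number. Let $\OPT$ denote the minimum. For $d=2$ the problem is polynomial, and for $d=3$ it is NP-hard. How well it can be approximated for $d\ge3$ has remained open. The known bounds leave room for anything between a constant ratio and a polynomial one.

We determine, in every dimension, whether the ratio is polylogarithmic or polynomial. For $d=3$ we give a randomized $O(\log^{3/2}n)$-approximation algorithm (Theorem~\ref{thm:main}). The solid may be disconnected and may have tunnels and cavities. For each fixed $d\ge4$ we show that a ratio of $n^{1/2-\varepsilon}$ is NP-hard to achieve (Theorem~\ref{thm:hard}). We do not determine whether a constant ratio is possible for $d=3$.

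Our starting point is the work of Karloff, Korn, Makarychev, and Rabani~\cite{KKMR}, who represent a matrix as a sum of rectangles that may overlap and may have negative weights. We take three devices from them. The first is to measure a planar array by its \emph{corners}, the places where its mixed difference is nonzero. The second is to put a tree over one coordinate and write each slice of the input as a sum of contributions from the ancestors of its leaf. The third is to compare each node with one representative leaf below it.

In~\cite{KKMR} a node can simply use the slice of its representative, since mistakes can be subtracted later. In a partition nothing can be subtracted. A node may use only cells that lie in \emph{all} slices below it, and using all such cells can be very wasteful. Our main lemma says that it suffices to accept or reject each \emph{connected component} of this common part as a whole. At most two components meet at any grid point, so counting corners against the representative leaf turns the choice into an instance of {\sc Min 2CNF Deletion}.

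\section{Related Work}
The polynomial-time algorithm for $d=2$ was found independently by several authors~\cite{LLLMP,Ohtsuki,FSS}. Eppstein~\cite{Eppstein} describes it and lists applications. Dielissen and Kaldewaij~\cite{DK} proved the 3-dimensional problem NP-hard.

Closest to our work are two papers on \emph{histograms}, which are solids made of vertical columns standing on a common base. Floderus, Jansson, Levcopoulos, Lingas, and Sledneu~\cite{FJLLS} give a 4-approximation algorithm for histograms and apply it to matrix multiplication. Biedl, Derka, Irvine, Lubiw, Mondal, and Turcotte~\cite{BDILMT} point out that no other approximability result was known. They prove APX-hardness, already for histograms, and give algorithms for further restricted classes. We know of no earlier superconstant hardness result in any fixed dimension.

A guarantee for general polyhedra can be extracted from the work of Paterson and Yao~\cite{PY}. Any $k$ disjoint boxes in 3-space have a binary space partition of size $O(k^{3/2})$. The best partition of $P$ obtainable by recursive axis-parallel cuts can be found by dynamic programming, and it is therefore an $O(\sqrt{\OPT})$-approximation. The same paper describes orthogonal polyhedra with $N$ vertices that need $\Omega(N^{3/2})$ pieces. Thus counting the corners of $P$, which gives a constant ratio for the weighted problem of~\cite{KKMR}, cannot by itself work for partitions.

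Other authors allow the pieces to overlap. Anil Kumar and Ramesh~\cite{AKR} give an $O(\sqrt{\log n})$-approximation for covering a polygon by rectangles, and Zhang~\cite{Zhang} proves APX-hardness for a lossy version of covering voxel data by boxes. In any fixed dimension, covering $P$ by boxes has an $O(\log n)$-approximation by the greedy algorithm, so Theorem~\ref{thm:hard} separates partitioning from covering.

Labeling the nodes of a tree by representative leaves is also the idea behind the ``lifted'' tree alignments of Wang, Jiang, and Lawler~\cite{WJL}. Our hardness proof borrows from~\cite{KKMR} the idea of replicating rows and columns until long pieces are nearly free.

Our one subroutine is due to Agarwal, Charikar, Makarychev, and Makarychev. In {\sc Min 2CNF Deletion} one is given a list of clauses with two literals each, and seeks an assignment that falsifies as few as possible.

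\begin{theorem}[\cite{ACMM}]\label{thm:acmm}
{\sc Min 2CNF Deletion} on $N$ variables has a randomized polynomial-time $O(\sqrt{\log N})$-approximation algorithm.
\end{theorem}

\noindent We will use lists with repeated clauses. Repetitions can be removed without changing the optimum by replacing each copy of $a\vee b$ by $a\vee y$ and $\neg y\vee b$, with a new variable $y$.

\section{A Remark on Practicality}
We have not tried to optimize constants or running time. The algorithm behind Theorem~\ref{thm:acmm} uses semidefinite programming and would be slow on large arrays. All our other steps are elementary. Any solver for {\sc Min 2CNF Deletion} can be substituted: a solver with ratio $\rho$ gives ratio $O(\rho\log n)$ for \BP.

\section{Formal Definitions and Examples}\label{defs}
Write $[n]=\{1,\dots,n\}$. A \emph{cell} is an element of $\mathbb Z^d$, pictured as a unit cube. A \emph{box} is a product of $d$ nonempty intervals of integers, and a \emph{rectangle} is a box with $d=2$. In \BP{} the input is a nonempty set $P\subseteq[n]^d$, and $\OPT$ is the least number of boxes in a partition of $P$.

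An orthogonal polyhedron in $\mathbb R^3$ is put in this form by drawing the planes that contain its faces and numbering the slabs between consecutive planes. This does not change the optimum. Indeed, given a partition into real boxes, choose one generic coordinate in each slab, and assign each cell to the box containing its sample point. The cells assigned to any one box form a box of the grid, if there are any. We may take $n\ge2$ to be the largest number of parallel planes drawn. Then $n$ is at most the number of vertices. Also $n\le2\,\OPT$, because each plane contains a face of some box of an optimal partition.

For $P\subseteq[n]^3$ and $l\in[n]$, the $l$th \emph{slice} is $C_l=\{(i,j):(i,j,l)\in P\}$. The \emph{footprint} of a box is its projection on the first two coordinates. Two planar cells are \emph{adjacent} if they share a side; connectivity and components always refer to this adjacency.

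We identify a set of planar cells with its indicator function. For a function $f$ on $\mathbb Z^2$ with finite support, define, following~\cite{KKMR},
$$\Delta f(i,j)=f(i,j)-f(i,j+1)-f(i+1,j)+f(i+1,j+1),
\qquad \|f\|=\sum_{i,j}|\Delta f(i,j)|.$$
We regard $\Delta f(i,j)$ as written at the \emph{grid point} where these four cells meet. Since $\Delta$ is linear, $\|\cdot\|$ obeys the triangle inequality. For a rectangle $R$, the function $\Delta R$ is $\pm1$ at its four corners and 0 elsewhere, so $\|R\|=4$. A grid point is \emph{reflex} for a set $S$ if exactly three of its four cells belong to $S$.

\medskip\noindent{\bf Example.}
Let $C_1$ consist of the odd rows of $[2m]^2$ and $C_2$ of the odd columns. Then $2m$ boxes suffice. The intersection $C_1\cap C_2$ consists of $m^2$ isolated cells, and putting a box of height two on each of them would be a serious mistake. On the other hand, if there are $n$ identical slices, then refusing to use tall boxes loses a factor of $n$.

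\medskip\noindent{\bf Example.}
Let
$$C_1=\left[\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right],\qquad
C_2=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right],\qquad\text{so that}\qquad
C_1\cap C_2=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right].$$
The intersection has two components. Putting a box of height two on exactly one of them leads to three boxes in all. Using both, or neither, leads to four. So the decisions for different components interact.

\section{Approximation Algorithm for 3-D \BP}\label{algo}

\subsection{Counting Corners in the Plane}
We need three facts about planar sets. The first two are standard; the second is a form of Gray's formula~\cite{Gray} for the Euler number of a binary image.

\begin{lemma}\label{lem:cut}
A finite set $S$ of planar cells can be partitioned into at most $\|S\|$ rectangles in polynomial time.
\end{lemma}
\begin{proof}
Split each row of $S$ into maximal runs, and merge identical runs in consecutive rows. A rectangle starts in row $i$ for each run $[a,b]$ of row $i$ that is not a run of row $i-1$. For such a run let $g(j)=S(i,j)-S(i-1,j)$, so that $\Delta S(i-1,j)=g(j+1)-g(j)$.

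Suppose that $\Delta S(i-1,j)=0$ for all $a-1\le j\le b$. Then $g$ is constant on $[a-1,b+1]$. As $g(a-1)\le0\le g(a)$, the constant is 0, and $[a,b]$ is a run of row $i-1$ after all. Hence one of these grid points has $\Delta S\ne0$, and we charge the rectangle to it. Different runs of a row have disjoint ranges $[a-1,b]$, so no point is charged twice.
\end{proof}

\begin{lemma}\label{lem:euler}
If $\Gamma$ is a finite connected set with $r$ reflex points, then $\|\Gamma\|\le2r+4$.
\end{lemma}
\begin{proof}
Let $q_1$ count the grid points with exactly one cell in $\Gamma$, and let $q_2$ count those with exactly two cells in $\Gamma$, placed diagonally. Then $\|\Gamma\|=q_1+2q_2+r$.

Suppose that $\Gamma$ has $\nu$ cells, $e$ adjacent pairs, and $f$ full $2\times2$ blocks. The blocks are bounded faces of the connected plane adjacency graph, so $\nu-e+f\le1$ by Euler's formula. At each grid point, take the number of its cells in $\Gamma$, subtract twice the number of adjacent pairs among them, and add 4 if all four cells are present. This gives $1$, $2$, and $-1$ at the points counted by $q_1$, $q_2$, and $r$, respectively, and 0 elsewhere. Summing over the grid points, we get $q_1+2q_2-r=4(\nu-e+f)\le4$.
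\end{proof}

The third fact is the heart of the analysis. An intersection of unions of $N$ rectangles can have $\Omega(N^2)$ components, as in our first example. However, few of them can touch a set that avoids all the rectangles.

\begin{lemma}\label{lem:touch}
Let $\mathcal R$ be a family of at most $N$ rectangles, and let $S$ be a set of cells disjoint from all of them. Let each of $W_1,\dots,W_t$ be a disjoint union of members of $\mathcal R$, and let $E=\bigcap_lW_l$. Let $E'$ be the union of those components of $E$ that contain a cell adjacent to a cell of $S$. Then $\|E'\|\le24N$.
\end{lemma}
\begin{proof}
First we count reflex points. Let $q$ be reflex for a component $\Gamma$ of $E$. The fourth cell at $q$ is adjacent to $\Gamma$, so it is not in $E$, and so it is missing from some $W_l$. The other three cells are in $W_l$, whence $\Delta W_l(q)\ne0$. Since $W_l$ is a sum of members of $\mathcal R$, the point $q$ is a corner of one of them. A point is reflex for at most one component. Therefore the components of $E$ have at most $4N$ reflex points in total.

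Next we count the components in $E'$. Let $\Gamma$ be one, and let $c\in\Gamma$ be adjacent to $s\in S$. By symmetry assume that $s$ is directly above $c$. Walk left from $c$ to the first cell $c'$ not in $E$, and choose $l$ with $c'\notin W_l$. Let $R$ be the rectangle of $W_l$ that contains $c$. Since $s\notin R$, the cell $c$ is in the top row of $R$. Since $c'\notin R$, the top left cell of $R$ is one of the cells we walked through before reaching $c'$, and all of these lie in $\Gamma$. Thus $\Gamma$ contains a corner cell of a member of $\mathcal R$. Components are disjoint, so $E'$ has at most $4N$ of them.

By Lemma~\ref{lem:euler} and the triangle inequality, $\|E'\|\le2\cdot4N+4\cdot4N=24N$.
\end{proof}

\subsection{Selections}
Fix a binary tree of height $h=\lceil\log_2n\rceil$ whose leaves, in order, are the slice numbers $1,\dots,n$, and whose internal nodes have two children each. For a node $v$, let $K_v$ be the interval of leaves below $v$. Let $l(v)=\min K_v$ be its \emph{representative}, and let $p(v)$ be its parent.

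\begin{definition}
\mbox{}
\begin{enumerate}
\item The \emph{core} of $v$ is $I_v=\bigcap_{l\in K_v}C_l$.
\item A \emph{selection} $U=(U_v)$ gives each node $v$ a union $U_v$ of components of $I_v$, such that $U_{p(v)}\subseteq U_v$ for $v\ne\rt$, and $U_l=C_l$ for every leaf $l$.
\item The \emph{cost} of a selection is $\Phi(U)=\sum_v\|C_{l(v)}-U_v\|$. Leaves contribute 0 to this sum.
\end{enumerate}
\end{definition}

One should think of $U_v$ as the part of the plane covered by boxes that extend through all of $K_v$.

For the analysis, fix an optimal partition. A box \emph{spans} $v$ if its third interval contains $K_v$. It is \emph{partial} at $v$ if its third interval meets $K_v$ without containing it. Let $N_v$ be the number of boxes partial at $v$. A box is partial at no leaf, and at no more than two nodes of any one depth. Hence
\begin{equation}\label{eq:sumN}
\sum_vN_v\le2h\cdot\OPT.
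\end{equation}

\begin{lemma}\label{lem:good}
There is a selection $U$ with $\Phi(U)\le56h\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $S_v$ be the union of the footprints of the boxes that span $v$. Clearly $S_v\subseteq I_v$. Define $U_v$ to be the union of the components of $I_v$ that meet $S_v$.

For a leaf $l$ we have $S_l=C_l$, so $U_l=C_l$. For $v\ne\rt$ we have $I_{p(v)}\subseteq I_v$ and $S_{p(v)}\subseteq S_v$. So a component of $I_{p(v)}$ that meets $S_{p(v)}$ lies inside a component of $I_v$ that meets $S_v$. Thus $U$ is a selection.

Now fix $v$, and let $\mathcal R$ consist of the footprints of the boxes partial at $v$. Each such box shares a slice with every box spanning $v$, so its footprint is disjoint from $S_v$. For $l\in K_v$, the set $W_l=C_l\setminus S_v$ is a disjoint union of members of $\mathcal R$. With $E=\bigcap_{l\in K_v}W_l$, the core $I_v$ is the disjoint union of $S_v$ and $E$. A component of $E$ that is not adjacent to $S_v$ is a component of $I_v$ missing $S_v$. Every other component of $E$ lies in $U_v$. Consequently $U_v=S_v+E'$, with $E'$ as in Lemma~\ref{lem:touch} for $S=S_v$, and
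$$\|C_{l(v)}-U_v\|=\|W_{l(v)}-E'\|\le4N_v+24N_v.$$
Sum over $v$ and apply~\eqref{eq:sumN}.
\end{proof}

\begin{lemma}\label{lem:output}
Given a selection $U$, put $V_{\rt}=U_{\rt}$ and $V_v=U_v\setminus U_{p(v)}$ for $v\ne\rt$. Then:
\begin{enumerate}
\item The sets $V_v\times K_v$ are disjoint and their union is $P$.
\item $\sum_v\|V_v\|\le3\Phi(U)+(8h+4)\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along the path from the root to a leaf $l$, the sets $U_v$ increase and end at $C_l$. So $C_l$ is the disjoint union of the $V_v$ over the nodes $v$ with $l\in K_v$. This is Part~1.

For Part~2, the triangle inequality gives $\|V_{\rt}\|\le\|U_{\rt}-C_1\|+\|C_1\|$, where $\|C_1\|\le4\,\OPT$. For a node $v$ with parent $u$ it gives
$$\|V_v\|=\|U_v-U_u\|\le\|U_v-C_{l(v)}\|+\|C_{l(v)}-C_{l(u)}\|+\|C_{l(u)}-U_u\|.$$
When we add these inequalities, each term of $\Phi(U)$ occurs at most three times: once for its own node and once for each child. The middle term vanishes if $v$ is the left child of $u$. If $v$ is the right child, the boxes spanning $u$ cancel in $C_{l(v)}-C_{l(u)}$, and each box partial at $u$ contributes its footprint with coefficient $0$, $1$, or $-1$. The middle term is then at most $4N_u$. By~\eqref{eq:sumN}, the middle terms add up to at most $8h\cdot\OPT$.
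\end{proof}

It remains to find a cheap selection. This is where the representatives are needed. At a single grid point, $\Delta(U_v-U_{p(v)})$ depends on decisions made at two nodes, whereas $\Delta(C_{l(v)}-U_v)$ depends on at most two binary decisions, both made at $v$.

\begin{lemma}\label{lem:find}
There is a randomized polynomial-time algorithm that finds a selection whose cost is, with high probability, within a factor $O(\sqrt{\log n})$ of the minimum.
\end{lemma}
\begin{proof}
Introduce a Boolean variable $x_{v,\Gamma}$ for every internal node $v$ and every component $\Gamma$ of $I_v$. An assignment defines the sets $U_v=\sum_\Gamma x_{v,\Gamma}\,\Gamma$. For leaves put $U_l=C_l$; these sets automatically contain those of their parents.

Let $v\ne\rt$ be internal. Each component $\Gamma$ of $I_{p(v)}$ lies in a unique component $\Gamma'$ of $I_v$. Create the \emph{hard} clause $\neg x_{p(v),\Gamma}\vee x_{v,\Gamma'}$. An assignment defines a selection if and only if it satisfies all hard clauses.

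The cost $\Phi$ is the sum, over internal nodes $v$ and the $(n+1)^2$ grid points $q$ of $[n]^2$, of
\begin{equation}\label{eq:term}
\Big|\Delta C_{l(v)}(q)-\sum_\Gamma x_{v,\Gamma}\,\Delta\Gamma(q)\Big|.
\end{equation}
Only components containing one of the four cells at $q$ affect this term. Any three of those cells include an adjacent pair, so there are at most two such components. Adding dummy variables if necessary, view~\eqref{eq:term} as a function of exactly two variables. Its values lie in $\{0,1,2\}$, because $C_{l(v)}-U_v$ is the indicator of a set. For each of the four settings of the two variables, take the clause falsified by that setting alone, and create as many \emph{soft} copies of it as the value of~\eqref{eq:term} at that setting. Every assignment now falsifies exactly $\Phi$ soft clauses.

Let $\sigma=O(n^3)$ be the number of soft clauses, and repeat each hard clause $\sigma+1$ times. The all-false assignment satisfies the hard clauses and falsifies at most $\sigma$ clauses. Hence any assignment that is at least as good defines a selection, and the optimum of the formula is the minimum cost of a selection. The formula has size polynomial in $n$. Apply Theorem~\ref{thm:acmm}, and return the better of its answer and the all-false assignment.
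\end{proof}

\subsection{The Algorithm}

\medskip\hrule height 0.8pt\vspace{2pt}\hrule height 0.4pt\medskip
\noindent\textbf{Algorithm for 3-D \BP}
\begin{enumerate}
\item For every node $v$ of the tree, compute the core $I_v$ and its components.
\item Find a selection $U$ by Lemma~\ref{lem:find}.
\item For every node $v$:
\begin{itemize}
\item Let $V_v=U_v$ if $v$ is the root, and $V_v=U_v\setminus U_{p(v)}$ otherwise.
\item Partition $V_v$ into rectangles by Lemma~\ref{lem:cut}.
\item Output the box $R\times K_v$ for each of these rectangles $R$.
\end{itemize}
\end{enumerate}
\hrule height 0.4pt\vspace{2pt}\hrule height 0.8pt\medskip

\begin{theorem}\label{thm:main}
The algorithm always outputs a partition of $P$ into boxes. With high probability it uses $O(\log^{3/2}n)\cdot\OPT$ boxes.
\end{theorem}
\begin{proof}
The output is a partition by Part~1 of Lemma~\ref{lem:output}. Let $\rho=O(\sqrt{\log n})$ be the ratio in Lemma~\ref{lem:find}. By Lemma~\ref{lem:good}, with high probability $\Phi(U)\le56\rho h\cdot\OPT$. By Lemma~\ref{lem:cut} and Part~2 of Lemma~\ref{lem:output}, the number of boxes is then at most
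$$\sum_v\|V_v\|\le(168\rho h+8h+4)\,\OPT.$$
Since $h=\lceil\log_2n\rceil$, the theorem follows.
\end{proof}

The tree has $2n-1$ nodes, and Steps 1 and 3 take $O(n^2)$ time per node. The running time is therefore polynomial and is dominated by Step~2.

\section{Four or More Dimensions}
The algorithm depends on Lemma~\ref{lem:cut}, whose 3-dimensional analogue is false. So it does not extend to $d=4$, and in fact no comparable algorithm is possible.

\begin{theorem}\label{thm:hard}
For every fixed $d\ge4$ and $\varepsilon>0$, it is NP-hard to approximate \BP{} on sets $P\subseteq[n]^d$ within a factor of $n^{1/2-\varepsilon}$.
\end{theorem}

The proof is in the appendix. It uses bundles of long thin boxes that have two or three possible placements. Bundles that cross restrict each other's placements. If all the restrictions can be met, then each long box serves many copies of the construction at once. If they cannot, then every copy contains many vertices of boxes.

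\appendix
\section{Proof of Theorem~\ref{thm:hard}}
It is enough to treat $d=4$, since $P\times\{1\}^{d-4}$ has the same optimum as $P$. We reduce from {\sc 3Sat}. Let $\psi$ be a formula with three literal occurrences in each clause.

We write subcubes of $Q=\{0,1\}^4$ as words in $\{0,1,\st\}^4$. An \emph{edge} has one star, whose place is its \emph{direction}, and a \emph{square} has two. The \emph{parity} of an edge is that of the sum of its three fixed coordinates. Two edges of the same direction are \emph{neighbors} if they differ in one coordinate; their union is then a square.

\paragraph{Wires and states.}
A \emph{wire} has a direction and two or three \emph{states}. The states are edges of that direction, all of the same parity. We create the following wires.
\begin{itemize}
\item Each variable has a wire $X$ of direction 1, with states $\st111$ (true) and $\st001$ (false).
\item Each clause has a wire $C$ of direction 1, with states $c_1=\st110$, $c_2=\st011$, and $c_3=\st101$.
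\item Let $e$ be the $r$th occurrence in clause $C$, and let $X$ be its variable. Choose $\phi\in\{0,1\}$ so that $\st\phi\phi1$ is the state of $X$ that makes the literal false, and put $\bar\phi=1-\phi$. For $r\in\{1,2\}$, create a wire $Y_e$ of direction 2 and a wire $Z_e$ of direction 3, with states
$$Y_e:\quad y_0=0\st\bar\phi0,\quad y_1=0\st\phi1;\qquad\qquad
Z_e:\quad z_0=\begin{cases}11\st0&(r=1)\\10\st1&(r=2)\end{cases},\quad z_1=00\st0.$$
For $r=3$, use the wires for $r=2$ with coordinates 2 and 3 interchanged. This interchange fixes $c_1$ and the states of $X$, and it swaps $c_2$ with $c_3$.
\end{itemize}

Give the variables, clauses, and occurrences distinct labels $\lambda(\cdot)$ from $\{3,\dots,B\}$, with $B$ as small as possible. There are at most $2B$ wires. Call the elements of $[B]^3$ \emph{sites}. Each wire runs along a line of sites in its own direction:
$$X:(\st,\lambda(X),\lambda(X)),\quad C:(\st,\lambda(C),\lambda(C)),\quad
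Y_e:(\lambda(e),\st,\lambda(X)),\quad Z_e:(\lambda(e),\lambda(C),\st).$$
For $r=3$ we again interchange coordinates 2 and 3. Because the labels are distinct, the only pairs of wires that share a site are $(X,Y_e)$, $(Y_e,Z_e)$, and $(Z_e,C)$, for the occurrences $e$. We call these pairs \emph{crossings}. No site lies on three wires. All coordinates of a crossing site are at least 3, and a site with two coordinates equal to 1 lies on no wire.

At a crossing of wires with directions $i$ and $j$, the \emph{position} of a state is the pair of its coordinates other than $i$ and $j$. States of the two wires intersect exactly when they have the same position. For $r\in\{1,2\}$ the positions are as follows.
\begin{center}
\begin{tabular}{c|c|l|l}
crossing&coordinates&first wire&second wire\\\hline
$(X,Y_e)$&$3,4$&$\st\phi\phi1:\phi1$,\quad $\st\bar\phi\bar\phi1:\bar\phi1$&$y_1:\phi1$,\quad $y_0:\bar\phi0$\\
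$(Y_e,Z_e)$&$1,4$&$y_0:00$,\quad $y_1:01$&$z_1:00$,\quad $z_0:10$ or $11$\\
$(Z_e,C)$&$2,4$&$z_0:10\ (r=1)$ or $01\ (r=2)$,\quad $z_1:00$&$c_1:10$,\quad $c_2:01$,\quad $c_3:11$
\end{tabular}
\end{center}
The case $r=3$ is symmetric. Thus each crossing has exactly one intersecting pair of states, namely $(\st\phi\phi1,y_1)$, $(y_0,z_1)$, and $(z_0,c_r)$, respectively. Call a choice of one state per wire \emph{consistent} if the chosen states are disjoint at every crossing.

\begin{lemma}\label{lem:consistent}
A consistent choice exists if and only if $\psi$ is satisfiable.
\end{lemma}
\begin{proof}
In a consistent choice, a clause in state $c_r$ forces its $r$th occurrence to use $z_1$, and hence $y_1$. So the state of the variable makes that literal true. Conversely, given a satisfying assignment, let each variable take its truth value and let each clause take $c_r$ for some true occurrence $r$. Use $y_1,z_1$ for that occurrence and $y_0,z_0$ for the other two.
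\end{proof}

\paragraph{Patterns.}
We give each site $b$ a \emph{pattern} $G(b)\subseteq Q$. Sites on no wire get the empty pattern.

Each wire has two \emph{forms}. A form is the union of a path of neighboring edges that alternates between states and non-states, begins and ends with a state, and includes all the states. For a two-state wire, the states differ in two coordinates and so have two common neighbors; each form uses one of them. For a clause wire the two paths are
$$\st011,\ \st111,\ \st110,\ \st100,\ \st101\qquad\text{and}\qquad
\st110,\ \st010,\ \st011,\ \st001,\ \st101.$$
In every case the two forms have only the states in common. A wire uses its first form at the site where its free coordinate is 1. It uses its second form at all its other non-crossing sites, including the one where the free coordinate is 2. Deleting any one state from a form leaves a disjoint union of at most two squares.

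Crossing sites get the pattern from the next lemma.

\begin{lemma}\label{lem:cross}
For each crossing there is a set $G\subseteq Q$ that contains all states of both wires and has the following property. Deleting two disjoint states, one of each wire, leaves a disjoint union of two squares.
\end{lemma}
\begin{proof}
By the table, the two states of the first wire have positions that differ in one coordinate. One of these positions, $\mu$, is also used by the second wire, and the other, $\beta$, is not. Name the remaining positions so that $\alpha,\alpha',\mu,\beta$ is the cyclic order around $\{0,1\}^2$.

For a position $\pi$, let $F_\pi$ be the square at $\pi$ with stars in the directions of the two wires. Let $f_\pi\subset F_\pi$ be the edge with the direction and parity of the first wire, and let $g_\pi\subset F_\pi$ be the edge with the direction and parity of the second. Write $\bar f_\pi=F_\pi\setminus f_\pi$ and $\bar g_\pi=F_\pi\setminus g_\pi$. If $\pi$ and $\pi'$ are consecutive in the cyclic order, then $f_\pi\cup\bar f_{\pi'}$ and $g_\pi\cup\bar g_{\pi'}$ are squares.

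The states of the first wire are $f_\beta$ and $f_\mu$. Those of the second are among $g_\alpha,g_{\alpha'},g_\mu$. Put
$$G=g_\alpha\cup F_{\alpha'}\cup F_\mu\cup f_\beta.$$
The five disjoint pairs leave the following squares.
\begin{center}
\begin{tabular}{c|ccc}
&$g_\alpha$&$g_{\alpha'}$&$g_\mu$\\\hline
$f_\beta$&$F_{\alpha'},\ \ F_\mu$&$g_\alpha\cup\bar g_{\alpha'},\ \ F_\mu$&$g_\alpha\cup\bar g_{\alpha'},\ \ g_{\alpha'}\cup\bar g_\mu$\\[2pt]
$f_\mu$&$F_{\alpha'},\ \ f_\beta\cup\bar f_\mu$&$g_\alpha\cup\bar g_{\alpha'},\ \ f_\beta\cup\bar f_\mu$&(not disjoint)
\end{tabular}
\end{center}
This proves the lemma.
\end{proof}

\paragraph{The instance.}
Let $m$ be a parameter. For $i=1,2,3$, the $i$th coordinate of a cell is a tuple
$$(s_i,b_i,t_i,u_i)\in[m]\times[B]\times[m]\times\{0,1\}.$$
The fourth coordinate is a pair $(t_4,u_4)\in[m]\times\{0,1\}$. Tuples are ordered lexicographically. A cell thus has a \emph{copy} $s\in[m]^3$, a site $b\in[B]^3$, an \emph{offset} $t\in[m]^4$, and a point $u\in Q$. It belongs to $P$ if and only if $u\in G(b)$. The set $P$ fits in a grid of side $n=2Bm^2$.

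\begin{lemma}\label{lem:yes}
If $\psi$ is satisfiable, then $\OPT\le4B^3m^5$.
\end{lemma}
\begin{proof}
Take a consistent choice. For a wire of direction $i$, consider the cells whose site is on the wire and whose point is in the chosen state. They lie in $P$ and form $m^5$ full lines of direction $i$, one for each value of the two copy indices and the three offsets in the other directions. By consistency, lines of different wires are disjoint. Use these lines as boxes. There are at most $2Bm^5$ of them.

What remains of each pattern $G(b)$ is a disjoint union of at most two squares. Fix a copy, a site, and such a square, with stars in places $i$ and $j$. The corresponding cells form $m^2$ boxes: fix the two offsets other than $t_i,t_j$, and let $(t_i,u_i)$ and $(t_j,u_j)$ range freely. This takes at most $m^3\cdot B^3\cdot2\cdot m^2$ further boxes.
\end{proof}

\begin{lemma}\label{lem:no}
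If $\OPT<m^6/(32B)$, then $\psi$ is satisfiable.
\end{lemma}
\begin{proof}
Fix an optimal partition, and choose $s\in[m]^3$ and $t\in[m]^4$ uniformly at random. The \emph{tube} of a wire of direction $i$ consists of all grid cells, in $P$ or not, that have copy $s$, a site on the wire, and offset $t_j$ in each of the three directions $j\ne i$. The tube is a box of length $2Bm$ in direction $i$ and of width 2 in the other directions.

For a given wire there are $m^6$ equally likely tubes, and they are disjoint. Regard boxes as solids in $\mathbb R^4$. The boxes of the partition have at most $16\,\OPT$ vertices, each interior to at most one of these tubes. The probability that the tube of some wire has a vertex in its interior is therefore at most $2B\cdot16\,\OPT/m^6<1$. Fix $s$ and $t$ for which this does not happen.

A box that shares a cell with a tube must now extend across the whole tube in at least one direction. Otherwise, in each direction one end of the box would lie strictly inside the tube's range, and these four ends would give an interior vertex.

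Consider a wire of direction $i$. Its tube consists of eight lines of cells, one for each edge of direction $i$. Call a box \emph{long} if it shares a cell with the tube and extends across it in direction $i$. A long box meets the tube in a union of these lines. Let $L$ be the set of edges whose lines are covered by long boxes. Such lines lie in $P$ and pass through both forms of the wire, so every member of $L$ is a state.

We claim that $L$ is nonempty. Take a $2\times2\times2$ cross-section of the tube at a site carrying a form. Its cells in $P$ correspond to the edges of the form. A box that is not long and meets this cross-section does so in a subcube of positive dimension, which has equally many cells of each parity. But the form has more edges of the states' parity than of the other parity. So some long box is present, and the claim follows.

Choose a state in $L$ for every wire. Suppose that two crossing wires, of directions $i$ and $j$, get states with a common point $u$. The cell with copy $s$, offset $t$, point $u$, and the site of the crossing lies in both tubes. The box containing it is long for both wires, so it extends across the entire copy in directions $i$ and $j$. It then contains a cell whose site has $b_i=b_j=1$. That site has the empty pattern, a contradiction. Hence the choice is consistent, and $\psi$ is satisfiable by Lemma~\ref{lem:consistent}.
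\end{proof}

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the optimum for an unsatisfiable formula is at least $m/(128B^4)$ times the upper bound for a satisfiable one. Take $m=B^c$, where $c$ is a sufficiently large constant depending on $\varepsilon$. Then the construction takes polynomial time, and $m/(128B^4)>(2Bm^2)^{1/2-\varepsilon}=n^{1/2-\varepsilon}$. This proves Theorem~\ref{thm:hard}.\qed

\end{document}
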